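\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\calE{\mathcal E}
\newcommand\calR{\mathcal R}
\newcommand\calC{\mathcal C}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\one{\mathbf 1}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{con}{Condition}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs of $\epsilon$-removal and localization]{The multilinear restriction estimate: short proofs of $\epsilon$-removal and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Bejenaru on the multilinear restriction estimate. The first is an $\epsilon$-removal theorem. We derive it from one application of the Hahn--Banach theorem, and lower the loss in the exponent from $O(1/\log\frac1\epsilon)$ to $O(\epsilon)$. The second is the improved estimate for data supported near submanifolds. We derive it from the Loomis--Whitney inequality and a weighted $L^2$ bound for a Fourier multiplier.
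\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $1\leq k\leq n$. For $j=1,\dots,k$, let $S_j=\Sigma_j(U_j)$ be a hypersurface in $\R^n$, where $U_j\subset\R^{n-1}$ is bounded and open and $\Sigma_j$ is a smooth embedding with bounded derivatives. The extension operator of $S_j$ has a parametric and an intrinsic form,
\[
\calE_jf(x)=\int_{U_j}e^{ix\cdot\Sigma_j(\xi)}f(\xi)\,d\xi,\qquad
\tilde\calE_jg(x)=\int_{S_j}e^{ix\cdot\zeta}g(\zeta)\,d\sigma_j(\zeta),
\]
which differ only by a Jacobian factor in the data. We always stay away from the boundary: estimates are understood for data supported in arbitrary fixed compact subsets of $U_j$ (or $S_j$), and the constants may depend on these subsets.

We write $\calR^*(2\times\dots\times2\to p,\epsilon)$ for the assertion that
\begin{equation}\label{local}
\Big\|\prod_{j=1}^k\calE_jf_j\Big\|_{L^p(B_R)}\lesssim R^\epsilon\prod_{j=1}^k\|f_j\|_{L^2}
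\end{equation}
for all balls $B_R$ of radius $R\geq1$. The global estimate, with $\R^n$ in place of $B_R$ and without the factor $R^\epsilon$, is denoted by $\calR^*(2\times\dots\times2\to p)$. The hypersurfaces are transversal if, for some $\nu>0$, their unit normals satisfy
\begin{equation}\label{trans}
|N_1(\zeta_1)\wedge\dots\wedge N_k(\zeta_k)|\geq\nu\qquad\text{for all }\zeta_j\in S_j.
\end{equation}

Assuming \eqref{trans}, Bennett, Carbery and Tao \cite{BCT} proved \eqref{local} for $p=\frac2{k-1}$ and every $\epsilon>0$. A shorter proof was found by Bejenaru \cite{Be1}, building on Guth's proof \cite{Gu} of the corresponding Kakeya estimate. The global estimate for $p>\frac2{k-1}$ is due to Bourgain and Guth \cite{BG} for curved hypersurfaces, and Tao \cite{Ta2} later dispensed with curvature. When $k<n$, curvature can make \eqref{local} true for smaller $p$. In \cite{Be2} Bejenaru supplied two tools for that problem, an $\epsilon$-removal theorem and a localized form of \eqref{local}. These tools and their variants are used in \cite{Be3,BC,Te1}. Our purpose is to give simpler proofs of both.

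The first theorem concerns hypersurfaces with Fourier decay: for some $\alpha>0$,
\begin{equation}\label{decay}
|\calE_j\psi(x)|\leq C(\psi)(1+|x|)^{-\alpha}\qquad\text{for all }\psi\in C_c^\infty(U_j),\quad j=1,\dots,k.
\end{equation}

\begin{theo}\label{T1}
Assume \eqref{decay}, and assume that $\calR^*(2\times\dots\times2\to p,\epsilon)$ holds for some $\frac2k\leq p<\infty$ and $\epsilon>0$. Then $\calR^*(2\times\dots\times2\to q)$ holds for every
\[
q>q_0:=p\Big(1+\frac{2\epsilon}\alpha\Big),
\]
and the corresponding weak type estimate holds at $q=q_0$.
\end{theo}

Transversality is not needed here. The formula for $q_0$ cannot be improved in general, since for the sphere, with $k=1$, $p=2$, $\epsilon=\frac12$ and $\alpha=\frac{n-1}2$, it returns the Tomas--Stein exponent. The range of exponents in \cite[Theorem 1.1]{Be2} is a consequence.

\begin{corol}\label{C1}
In the setting of Theorem \ref{T1}, let $\epsilon<1$, $C>\min(2,n-1)$ and
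\begin{equation}\label{range}
q\geq p+(n+p+1)\frac{C}{\log\frac1\epsilon}.
\end{equation}
Then $\calR^*(2\times\dots\times2\to q)$ holds in each of the following cases:

i) $\epsilon\log\frac1\epsilon\leq\frac\alpha2$;

ii) $k\geq2$ and \eqref{trans} holds.
\end{corol}

Part i) is immediate and covers all small $\epsilon$, which is the regime of the proof in \cite{Be2}. Part ii) is included only to show that no smallness is required when $k\geq2$. When $k=1$ some smallness in terms of $\alpha$ is necessary. Indeed, the graph of $|\xi|^{2l}$ satisfies \eqref{decay} for some $\alpha$, and it satisfies \eqref{local} with $p=2$, $\epsilon=\frac12$ by Plancherel's theorem, yet Knapp's example forces $q\geq2+\frac{4l}{n-1}$. We do not revisit the variant with flat hypersurfaces in \cite[Corollary 1.2]{Be2}.

The proof in \cite{Be2}, like that in \cite{BG}, relies on Tao's covering by sparse families of balls \cite{Ta1}, which is the origin of the logarithm in \eqref{range}. An older method of Bourgain \cite{Bo1,Bo2}, see also Tao and Vargas \cite{TV}, splits a $TT^*$ kernel into near and far parts in the manner of Tomas \cite{To}, and loses only $O(\epsilon)$ in linear and bilinear estimates. Tao suggested in \cite{Ta2} that this method should extend to multilinear estimates, whereas in \cite{Be2} it is set aside because duality is unavailable in $L^p$ for $p<1$. We use the same splitting, but apply duality to each wave separately, before any product is formed.

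The second theorem quantifies the gain in \eqref{local} when the data have thin supports. For subspaces $V_1,\dots,V_k$ of $\R^n$, let $|V_1\wedge\dots\wedge V_k|$ be the length of the wedge product of orthonormal bases of the $V_j$. We write $N_\zeta S'$ for the normal space in $\R^n$ of a submanifold $S'$ at $\zeta$, and $B_\mu(S')$ for the $\mu$-neighborhood of $S'$. As in \cite{Be2}, submanifolds are understood to continue smoothly a little past their boundary.

\begin{con}\label{Con}
For each $j$, $S_j'$ is a smooth submanifold of $S_j$ of codimension $c_j\geq0$ in $S_j$, and for some $\nu>0$,
\begin{equation}\label{trans2}
|N_{\zeta_1}S_1'\wedge\dots\wedge N_{\zeta_k}S_k'|\geq\nu\qquad\text{for all }\zeta_j\in S_j'.
\end{equation}
The function $g_j\in L^2(S_j)$ is supported in $B_{\mu_j}(S_j')$, where $0<\mu_j\leq\mu_0$ and $\mu_0$ is a small constant depending only on the geometry.
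\end{con}

\begin{theo}[{\cite[Theorem 1.3]{Be2}}]\label{T2}
Let $2\leq k\leq n$ and assume Condition \ref{Con}. For each $\epsilon>0$ there is a constant $C(\epsilon)$, independent of the $\mu_j$ and the $g_j$, such that for all $R\geq1$,
\begin{equation}\label{main}
\Big\|\prod_{j=1}^k\tilde\calE_jg_j\Big\|_{L^{\frac2{k-1}}(B_R)}\leq C(\epsilon)R^\epsilon\prod_{j=1}^k\mu_j^{\frac{c_j}2}\|g_j\|_{L^2(S_j)}.
\end{equation}
\end{theo}

The cases $k=1$ and $R<1$ contain nothing beyond the pointwise bound $|\tilde\calE_jg_j|\lesssim\mu_j^{c_j/2}\|g_j\|_{L^2}$. When all $c_j$ vanish, \eqref{main} is the Bennett--Carbery--Tao estimate, which we reprove rather than use.

A second proof of Theorem \ref{T2} was given by Beltran, Duncan and Hickman \cite{BDH}, together with a Brascamp--Lieb generalization that we do not consider. They slice $B_{\mu_j}(S_j')\cap S_j$ into leaves parallel to $S_j'$. For $k\leq3$, Minkowski's inequality then reduces \eqref{main} to a multilinear estimate for the leaves. For $k\geq4$ a vector-valued estimate is needed, and they point out that the Marcinkiewicz--Zygmund theorem does not give it directly, because the operator changes from leaf to leaf. They get around this with wave packets, Kakeya--Brascamp--Lieb inequalities, and an induction which, like that in \cite{Be2}, tracks the sizes of the $\mu_j$ relative to $R^{-1}$.

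We start from the same slicing, but prove the vector-valued estimate directly. The whole gain in \eqref{main} then comes from one use of the Cauchy--Schwarz inequality, after which the $\mu_j$ play no role. Two further ideas are borrowed. Passing from scale $r$ to scale $r/\delta$ by the Loomis--Whitney inequality is the method of \cite{Gu,Be1}. Working with weighted local energies, and increasing the inner scale rather than the outer one, follows an argument sketched in the introduction of \cite{Ta2}, where it is combined with wave packets and the multilinear Kakeya estimate. In place of those tools we use a pointwise inequality for the local energy of a single wave, Lemma \ref{prop}. It does the job of the commutator estimates in \cite{Be1,Be2}, but it involves no spatial cutoffs, so there are no tails to sum and no growing Fourier supports to track.

Section \ref{S2} fixes the notation and puts the hypersurfaces of Theorem \ref{T2} in a normal form. Section \ref{S3} contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}, and Section \ref{S4} that of Theorem \ref{T2}. The proofs of the two theorems are independent of each other.

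\section{Notation, a basic inequality and reductions}\label{S2}

Constants implicit in $\lesssim$ may depend on the fixed geometry and exponents. They never depend on the data or on the parameters $R,r,\delta,\lambda,\mu_j$, unless a subscript says so. Cubes have sides parallel to the axes, and $\calC(R)$ is the standard tiling of $\R^n$ by cubes of side $R$. We write $\avg_Q$ for the mean value over $Q$, $\la z\ra=(1+|z|^2)^{1/2}$, and $a(D)$ for the Fourier multiplier with symbol $a$.

Given a splitting $\R^n=\R^{d_1}\times\dots\times\R^{d_k}$ with $k\geq2$, we write $x=(x_1,\dots,x_k)$ and also $x=(x_j,x_j')$, where $x_j'\in\R^{m_j}$, $m_j=n-d_j$, collects the blocks other than $x_j$. Note that
\begin{equation}\label{scaling}
m_1+\dots+m_k=(k-1)n.
\end{equation}
We use the Loomis--Whitney inequality \cite{LW} in block form (see \cite{Fi}): if $Q$ is a cube and $F_j\geq0$ does not depend on $x_j$, then
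\begin{equation}\label{LW}
\avg_Q\prod_{j=1}^kF_j^{\frac1{k-1}}\leq\prod_{j=1}^k\Big(\avg_QF_j\Big)^{\frac1{k-1}}.
\end{equation}
For $k=2$ this is Fubini's theorem. For $k>2$, let $G_j$ be the mean of $F_j$ in $x_k$. H\"older's inequality, first in $x_k$ and then in $x_k'$, bounds the left side by $(\avg F_k)^{\frac1{k-1}}(\avg\prod_{j<k}G_j^{\frac1{k-2}})^{\frac{k-2}{k-1}}$, and \eqref{LW} follows by induction.

The rest of this section concerns Theorem \ref{T2} only. By the quasi-triangle inequality, we may split each $g_j$ into $O_\epsilon(1)$ pieces and treat each $k$-tuple of pieces separately.

\smallskip
\emph{Leaves.} Locally, $S_j'$ lies in the zero set of a submersion $h_j$ from $S_j$ to $\R^{c_j}$. If $\mu_0$ is small, the support of $g_j$ is covered by a fixed finite family of small patches, centered on the closure of $S_j'$, on whose doubles such an $h_j$ is defined. We restrict to one patch for each $j$. Then
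\begin{equation}\label{thin}
|h_j|\lesssim\mu_j\quad\text{on the support of }g_j.
\end{equation}
We call the level sets of $h_j$ leaves; if $c_j=0$, the only leaf is the patch itself. Since the patches are small, \eqref{trans2} holds by continuity, with constant $\nu/2$, for arbitrary leaves in place of the $S_j'$.

Let $\delta$ be the reciprocal of a large integer, to be chosen in terms of $\epsilon$. After a further splitting, $g_j$ is supported within distance $c\delta$ of a point $\zeta_j$ of its patch, where $c$ is a small constant. Translating $S_j$ does not change $|\tilde\calE_jg_j|$, so we take $\zeta_j=0$. Let $V_j$ be the normal space at $0$ of the leaf of $S_j$ through $0$.

We can arrange that the $V_j$ span $\R^n$. Indeed, $W=(V_1+\dots+V_k)^\perp$ is tangent at $0$ to the leaf of $S_1$. Appending to $h_1$ the orthogonal projection onto $W$ therefore gives a submersion near $0$, whose leaf through $0$ has normal space $V_1\oplus W$. After this change,
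\[
\R^n=V_1\oplus\dots\oplus V_k,\qquad|V_1\wedge\dots\wedge V_k|\geq\nu/2,
\]
$h_j$ takes values in $\R^{d_j-1}$ with $d_j=\dim V_j$, and its first $c_j$ components obey \eqref{thin}.

\smallskip
\emph{Coordinates.} We make a linear change of the variable $x$, and the dual change of the frequency variable $\xi\in\R^n$, so that $V_j$ becomes the $j$th factor of $\R^{d_1}\times\dots\times\R^{d_k}$. This map and its inverse are bounded in terms of $\nu$. The tangent space at $0$ of the leaf of $S_j$, which is the kernel of $dh_j$, is now $\{\xi_j=0\}$. By the inverse function theorem,
\[
\eta=\xi_j'\in\R^{m_j},\qquad t=h_j-h_j(0)\in\R^{d_j-1}
\]
are coordinates on a neighborhood of $0$ in $S_j$ of size $\gtrsim1$. There $S_j$ is given by $\xi_j=\varphi_j(\eta,t)$, where the derivatives of $\varphi_j$ up to order $n$ are $O(1)$ and $\nabla_\eta\varphi_j(0,0)=0$. Hence, for $|\eta|,|t|\leq2\delta$,
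\begin{equation}\label{flat}
|\nabla_\eta\varphi_j|\lesssim\delta,\qquad|\partial_\eta^\beta\varphi_j|\lesssim1\quad(2\leq|\beta|\leq n).
\end{equation}
Absorbing the Jacobian into the data, we have $\tilde\calE_jg_j=\int u_{j,t}\,dt$, where
\[
u_{j,t}(x)=\int_{\R^{m_j}}e^{i(x_j'\cdot\eta+x_j\cdot\varphi_j(\eta,t))}f_j(\eta,t)\,d\eta,
\]
$\|f_j\|_{L^2}\lesssim\|g_j\|_{L^2}$, and $f_j$ is supported in $|\eta|,|t|\leq\delta$. If $d_j=1$, there is no variable $t$ and integrals in $t$ are omitted.

\smallskip
\emph{The gain.} By \eqref{thin}, only a set of $t$ of measure $O(\mu_j^{c_j})$ contributes. The Cauchy--Schwarz inequality gives
\[
|\tilde\calE_jg_j(x)|^2\lesssim\mu_j^{c_j}\rho_j(x),\qquad\rho_j(x):=\int|u_{j,t}(x)|^2\,dt.
\]
Theorem \ref{T2} is thus reduced to the following claim, in which the $\mu_j$ do not appear: for every $\epsilon>0$ there is a choice of $\delta$ such that
\begin{equation}\label{goal}
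\int_{Q_0}\prod_{j=1}^k\rho_j^{\frac1{k-1}}\lesssim_\epsilon R^\epsilon\prod_{j=1}^k\|f_j\|_{L^2}^{\frac2{k-1}}
\end{equation}
for all cubes $Q_0$ of side $R\geq1$.

\section{The $\epsilon$-removal argument}\label{S3}

The proof rests on a linear fact. Up to a uniformly small error, a wave can be replaced on each cube of $\calC(R)$ by a separate wave, at no essential cost in total mass. We drop the index $j$ in its statement.

\begin{lema}\label{split}
Assume \eqref{decay}. Let $\psi\in C_c^\infty(U)$ be real-valued, and let $f\in L^2$ be supported in $\{\psi=1\}$. For every $R\geq1$ there are functions $f_Q$, $Q\in\calC(R)$, supported in the support of $\psi$, such that
\[
\sum_Q\|f_Q\|_{L^2}^2\lesssim_\psi\|f\|_{L^2}^2,\qquad
\sup_Q\|\calE f-\calE f_Q\|_{L^\infty(Q)}\lesssim_\psi R^{-\frac\alpha2}\|f\|_{L^2}.
\]
\end{lema}

\begin{proof}
Let $Tv=\calE(\psi v)$, so that $Tf=\calE f$. For compactly supported $h\in L^1(\R^n)$, put $h_Q=\one_Qh$ and $T^*h(\xi)=\psi(\xi)\int e^{-ix\cdot\Sigma(\xi)}h(x)\,dx$. Then $\la h,Tv\ra=\la T^*h,v\ra$ and
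\[
\la T^*h_Q,T^*h_{Q'}\ra=\iint\calE(\psi^2)(y-x)\,h_Q(x)\overline{h_{Q'}(y)}\,dx\,dy.
\]
If $Q$ and $Q'$ do not touch, they are at distance at least $R$, and by \eqref{decay} this quantity is $O(R^{-\alpha}\|h_Q\|_{L^1}\|h_{Q'}\|_{L^1})$. Each cube touches $3^n$ cubes, itself included, and for these pairs we use the Cauchy--Schwarz inequality. Summing over all pairs gives
\begin{equation}\label{TT}
\|T^*h\|_{L^2}^2\lesssim\sum_Q\|T^*h_Q\|_{L^2}^2+R^{-\alpha}\|h\|_{L^1}^2.
\end{equation}

Consider the injective linear map
\[
Jh=\big((T^*h_Q)_Q,\ R^{-\frac\alpha2}h\big)\in Y:=\ell^2\big(\calC(R);L^2(U)\big)\oplus L^1(\R^n).
\]
By \eqref{TT}, $|\la h,Tf\ra|\leq\|T^*h\|_{L^2}\|f\|_{L^2}\lesssim\|Jh\|_Y\|f\|_{L^2}$. The Hahn--Banach theorem extends the functional $Jh\mapsto\la h,Tf\ra$ to $Y$ with norm $O(\|f\|_{L^2})$. Thus there are $v_Q\in L^2(U)$ and $b\in L^\infty(\R^n)$ with $\sum_Q\|v_Q\|_{L^2}^2+\|b\|_{L^\infty}^2\lesssim\|f\|_{L^2}^2$ and
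\[
\la h,Tf\ra=\sum_Q\la T^*h_Q,v_Q\ra+R^{-\frac\alpha2}\la h,b\ra\qquad\text{for all }h.
\]
Taking $h$ supported in one cube $Q$, we find that $Tf=Tv_Q+R^{-\alpha/2}b$ almost everywhere on $Q$. The functions $f_Q=\psi v_Q$ have the required properties.
\end{proof}

The supports of the $f_Q$ are slightly larger than that of $f$. So, just as in \cite{Be2}, the local estimate will be used on a slightly larger compact set than the one for which the global estimate is obtained.

\begin{proof}[Proof of Theorem \ref{T1}]
Normalize $\|f_j\|_{L^2}=1$, and fix cutoffs $\psi_j$ equal to $1$ on the compact sets that carry the data. For $R\geq1$, let $f_{j,Q}$ be given by Lemma \ref{split}, and put
\[
F=\prod_{j=1}^k\calE_jf_j,\qquad F_Q=\prod_{j=1}^k\calE_jf_{j,Q}.
\]
Every factor here is $O(1)$ pointwise, by the Cauchy--Schwarz inequality. Replacing the factors one at a time, we obtain a constant $A$, independent of $R$, such that
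\[
\|F\|_{L^\infty}\leq A,\qquad\|F-F_Q\|_{L^\infty(Q)}\leq AR^{-\frac\alpha2}.
\]
Given $0<\lambda\leq A$, choose $R=(2A/\lambda)^{2/\alpha}$. On $Q$, the inequality $|F|>\lambda$ then implies $|F_Q|>\lambda/2$. By Chebyshev's inequality and \eqref{local},
\[
|\{|F|>\lambda\}|\lesssim\lambda^{-p}\sum_Q\|F_Q\|_{L^p(Q)}^p\lesssim\lambda^{-p}R^{\epsilon p}\sum_Q\prod_{j=1}^k\|f_{j,Q}\|_{L^2}^p.
\]
The last sum is $O(1)$, because a product of $k$ sequences in $\ell^2$ lies in $\ell^{2/k}\subset\ell^p$. Therefore
\[
|\{|F|>\lambda\}|\lesssim\lambda^{-p-\frac{2\epsilon p}\alpha}=\lambda^{-q_0}.
\]
This is the weak type estimate. Multiplying by $\lambda^{q-1}$ and integrating over $0<\lambda\leq A$ gives $\|F\|_{L^q}\lesssim1$ for $q>q_0$.
\end{proof}

We close the section with the comparison of exponents.

\begin{proof}[Proof of Corollary \ref{C1}]
Put $L=\log\frac1\epsilon$ and $d=q-p$, so that $d>(n+p+1)/L$. In case i) we have $2p\epsilon/\alpha\leq p/L<d$, and Theorem \ref{T1} applies.

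Consider case ii). If $q>\frac2{k-1}$, we apply Theorem \ref{T1} to the estimate given by Theorem \ref{T2} with all $c_j=0$, in which the loss is as small as we please. So assume $\frac2k\leq p<q\leq\frac2{k-1}\leq2$. Then $d\leq1$, hence $L>n+1\geq3$, and
\begin{equation}\label{small}
\epsilon=e^{-L}<\frac1{2L^2}<\frac{d^2}{2(n+1)^2}\leq\frac{d^2}{16(n-1)}.
\end{equation}
We show by a Knapp example that \eqref{local} itself forces enough decay.

Let $\theta$ be a unit vector, and suppose that the derivatives of $\theta\cdot\Sigma_1$ of orders $1,\dots,l-1$ vanish at $\xi_0\in U_1$. For large $R$, let $A_1=B(\xi_0,R^{-1/l})$, a set on which $\theta\cdot\Sigma_1$ varies by $O(R^{-1})$. For $j\geq2$, the pigeonhole principle gives a subset $A_j$ of a fixed closed ball in $U_j$, with $|A_j|\gtrsim R^{-1}$, on which $\theta\cdot\Sigma_j$ varies by $O(R^{-1})$. For small $c$, we then have $|\calE_j\one_{A_j}|\gtrsim|A_j|$ for all $j$ on the tube $\{s\theta+y:|s|\leq cR,\ |y|\leq c\}$. So \eqref{local} gives $R^{1/p}\prod_j|A_j|^{1/2}\lesssim R^\epsilon$. Letting $R\to\infty$, we obtain
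\[
\frac{n-1}{2l}\geq\frac1p-\frac{k-1}2-\epsilon\geq\frac1p-\frac1q-\epsilon\geq\frac d4-\epsilon\geq\frac d8.
\]
The same argument applies to each $S_j$. Thus, for every unit vector $\theta$ and at every point, $\theta\cdot\Sigma_j$ has a nonzero derivative of some order between $1$ and $l_0=\lfloor4(n-1)/d\rfloor$. By the van der Corput estimate for surfaces of finite type \cite[Chapter VIII, \S3.2, Theorem 2]{St}, this property implies \eqref{decay} with $\alpha=1/l_0$. For this $\alpha$, \eqref{small} gives $2p\epsilon/\alpha\leq16(n-1)\epsilon/d<d$, and Theorem \ref{T1} applies again.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We keep the notation of Section \ref{S2} and prove \eqref{goal}. On $\R^{m_j}$, let $w_r(z)=r^{-m_j}\la z/r\ra^{-2n}$, and fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. The local energy of the $j$th wave at scale $r$ is
\[
e_j^r(x)=\int_{\R^{m_j}}\rho_j(x_j,z)\,w_r(x_j'-z)\,dz.
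\]
We will compare the integrals of $\prod_j(e_j^r)^{1/(k-1)}$ at the scales $r=\delta^{-1},\delta^{-2},\dots,R$. The first and last scales are handled by the bounds
\begin{equation}\label{ends}
\rho_j\lesssim\delta^{-m_j}e_j^{1/\delta},\qquad e_j^R\lesssim R^{-m_j}\|f_j\|_{L^2}^2.
\end{equation}
For the first, note that $u_{j,t}=u_{j,t}*\check\chi$, with convolution in $x_j'$. The Cauchy--Schwarz inequality gives $|u_{j,t}|^2\lesssim|u_{j,t}|^2*|\check\chi|$. Since $|\check\chi|\lesssim w_1\leq\delta^{-m_j}w_{1/\delta}$, it remains to integrate in $t$. The second bound follows from $w_R\leq R^{-m_j}$ and Plancherel's theorem in $x_j'$.

The next lemma says that $e_j^r$ is essentially independent of $x_j$ over distances $r/\delta$, and that averaging it in $x_j'$ leads to the next scale.

\begin{lema}\label{prop}
Let $r\geq\delta^{-1}$, let $Q$ be a cube of side $s=r/\delta$, and let $y\in Q$. Then
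\begin{align}
e_j^r(x)&\lesssim e_j^r(y_j,x_j')\qquad\text{for all }x\in Q,\label{move}\\
\avg_{x\in Q}e_j^r(y_j,x_j')&\lesssim e_j^s(y).\label{mean}
\end{align}
\end{lema}

\begin{proof}
Fix $x\in Q$ and $|t|\leq\delta$. Then $u_{j,t}(x_j,\cdot)=a(D)u_{j,t}(y_j,\cdot)$, where
\[
a(\eta)=\chi(\eta/\delta)\,e^{i(x_j-y_j)\cdot\varphi_j(\eta,t)}.
\]
By \eqref{flat}, on the support of $a$ the first derivatives of the phase are $O(s\delta)=O(r)$, and those of orders $2,\dots,n$ are $O(s)=O(r^2)$. Each derivative of the cutoff costs $\delta^{-1}\leq r$. Hence
\[
|\partial^\beta a|\lesssim r^{|\beta|},\qquad|\beta|\leq n.
\]
By Plancherel's theorem, $\|\la z/r\ra^nv\|_{L^2}$ is comparable to $\sum_{|\beta|\leq n}r^{-|\beta|}\|\partial^\beta\hat v\|_{L^2}$. The Leibniz rule therefore shows that $\bar a(D)$ has norm $O(1)$ on $L^2(\la z/r\ra^{2n}dz)$. By duality, $a(D)$ has norm $O(1)$ on $L^2(\la z/r\ra^{-2n}dz)$. As $a(D)$ commutes with translations, we may center the weight at $x_j'$, which gives
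\[
\int|u_{j,t}(x_j,z)|^2w_r(x_j'-z)\,dz\lesssim\int|u_{j,t}(y_j,z)|^2w_r(x_j'-z)\,dz.
\]
The constant is uniform in $t$, and integrating in $t$ proves \eqref{move}.

For \eqref{mean}, it suffices to check that
\[
\avg_{x\in Q}w_r(x_j'-z)\lesssim w_s(y_j'-z)\qquad\text{for all }z\in\R^{m_j}.
\]
If $|y_j'-z|\leq2ns$, the left side is at most $s^{-m_j}\|w_1\|_{L^1}$, which is comparable to the right side. Otherwise $|x_j'-z|\geq\frac12|y_j'-z|$ on $Q$, and so
\[
w_r(x_j'-z)\lesssim r^{2n-m_j}|y_j'-z|^{-2n}\leq s^{2n-m_j}|y_j'-z|^{-2n}\lesssim w_s(y_j'-z).\qedhere
\]
\end{proof}

Let $r$, $Q$ and $y$ be as in the lemma. The function $x\mapsto e_j^r(y_j,x_j')$ does not depend on $x_j$. Applying \eqref{move}, \eqref{LW} and \eqref{mean} in turn, we obtain
\begin{equation}\label{step}
\avg_Q\prod_{j=1}^k(e_j^r)^{\frac1{k-1}}\leq C_0\prod_{j=1}^ke_j^{r/\delta}(y)^{\frac1{k-1}}\qquad\text{for every }y\in Q,
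\end{equation}
where $C_0\geq1$ is independent of $r$ and $\delta$. We now fix $\delta$ so small that $C_0\leq\delta^{-\epsilon}$.

Enlarging $Q_0$ by a factor of at most $\delta^{-1}$, we may assume in \eqref{goal} that $R=\delta^{-N}$ for an integer $N\geq1$. Put
\[
I(r)=\int_{Q_0}\prod_{j=1}^k(e_j^r)^{\frac1{k-1}}.
\]
For $r=\delta^{-l}$ with $1\leq l<N$, the cube $Q_0$ is tiled by cubes $Q$ of side $r/\delta$. Integrating \eqref{step} over $y\in Q$ and summing over these cubes gives $I(r)\leq C_0I(r/\delta)$. Together with \eqref{ends} and \eqref{scaling}, this yields
\[
\int_{Q_0}\prod_{j=1}^k\rho_j^{\frac1{k-1}}\lesssim\delta^{-n}I(\delta^{-1})\leq\delta^{-n}C_0^NI(R)\lesssim\delta^{-n}C_0^N\prod_{j=1}^k\|f_j\|_{L^2}^{\frac2{k-1}}.
\]
Since $C_0^N\leq R^\epsilon$, this is \eqref{goal}, and Theorem \ref{T2} is proved. \qed

\subsection*{Acknowledgement}
The passage from the inequality \eqref{TT} to a decomposition is the mechanism of R.~G.~Douglas's factorization lemma (Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415). Convex duality is also used by F.~Temur (\emph{The endpoint $k$-linear restriction estimate for curved surfaces in $\R^n$}, arXiv:2612.45401, Proposition 4.2), who splits each datum into two parts relative to a single ball in order to globalize a refined local estimate under curvature hypotheses.

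\end{document}
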